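\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ww}{\wedge}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}

\title[Topological invariance of linking numbers]{The topological invariance problem for linking numbers of measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold asked whether the asymptotic Hopf invariant of a divergence-free vector field is preserved by volume-preserving homeomorphisms. We show that the corresponding statement for linking numbers of measured foliations is false in every dimension $n\geq 5$. For all $p,q\geq 2$ there are singular foliations of dimensions $p$ and $q$ on $S^{p+q+1}$, defined by smooth closed forms, whose linking number can be changed to any real number by a volume-preserving homeomorphism that is smooth outside one point. The same holds for the Hopf invariant of a single foliation on $S^{4k-1}$, $k\geq2$. For $p,q\geq 3$ we also give non-singular counterexamples. In contrast, we prove that the Kotschick--Vogel linking number of a vector field with a non-singular measured foliation of codimension two is a topological invariant in all dimensions.
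\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Hopf invariant, or helicity, of a divergence-free vector field on a homology three-sphere is defined by an integral, and is therefore unchanged by volume-preserving diffeomorphisms. Arnold~\cite{A} showed that it is an average of linking numbers of long pieces of orbits; see~\cite{V} for a proof covering all vector fields. Since linking numbers of loops are topological, he asked whether the Hopf invariant is preserved by volume-preserving homeomorphisms as well. The difficulty is that a homeomorphism may entangle the short paths used to close the orbits. After partial results of Gambaudo and Ghys~\cite{GG} and of M\"uller and Spaeth~\cite{MS}, Edtmair and Seyfaddini~\cite{ES} gave a positive answer for fields without zeroes. They pointed out that it is unclear whether complicated singular sets can destroy the invariance.

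On an $n$-manifold there is a Hopf-type integral for every pair of null-homologous measured foliations whose dimensions $p$ and $q$ add up to $n-1$, cf.~\cite{AK} (Chapter III, Section 7) and \cite{Kh,R}. It is called their linking number, and it bounds their energy from below just as in dimension three. For $p=1$, Kotschick and Vogel~\cite{KV} proved that it is an average asymptotic linking number of closed-up flow lines with the other foliation. In this paper we take up Arnold's question for these linking numbers. The answer depends on the dimensions of the leaves: invariance holds in the situation studied by Kotschick and Vogel, and it fails when both foliations have dimension at least two.

In section~\ref{s:fields} we prove the positive result, Theorem~\ref{t:inv}. It applies to an arbitrary exact vector field, with or without zeroes, and a non-singular foliation of codimension two with an arbitrary invariant measure. In dimension three it contains the invariance theorem of~\cite{ES}, though not their extension of helicity to topological flows. The proof develops the idea used in~\cite{GG} for the Calabi invariant: a homeomorphism changes winding numbers by a coboundary, whose primitive need not be integrable.

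Section~\ref{s:spheres} contains the main result, Theorem~\ref{t:sphere}. For all $p,q\geq2$ we construct a pair of smooth closed forms on $S^n$, defining singular measured foliations, whose linking number takes every real value within one topological equivalence class. The equivalences preserve volume and are smooth outside one point. For homeomorphisms smooth outside a finite set the condition $p,q\geq 2$ is sharp. It follows that the Hopf invariant on $S^{4k-1}$ is not a topological invariant for any $k\geq2$, and that the energy bound given by the linking number can be evaded by homeomorphisms.

In section~\ref{s:nonsing} we show that singular points are not the cause of this behaviour. For all $p,q\geq3$ there are counterexamples in which the foliations are non-singular near the supports of their measures.

Both constructions use the fact, familiar from the work of Ruelle and Sullivan~\cite{RS}, that a hyperbolic toral automorphism rescales certain foliation cycles. This lets a leaf have an end along which its current dies out smoothly, and linking can be pushed out through such ends. The diffeomorphisms that do the pushing are of the same kind as the barbell maps of Budney and Gabai~\cite{BG}. The cases that we leave open are listed at the end of section~\ref{s:nonsing}.

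\section{Preliminaries}\label{s:prelim}

Let $M$ be a closed oriented smooth manifold of dimension $n\geq3$, and let $p,q\geq 1$ with $p+q=n-1$.

A \emph{measured foliation} is a smooth oriented foliation $\FF$ of an open set $O\subset M$, together with a holonomy-invariant transverse measure $\nu$ that is finite on compact transversals. We write $\Lambda\subset O$ for the union of the leaves in the support of $\nu$. We consider two kinds of measured foliations.

We call $(\FF,\nu)$ \emph{non-singular} if $\Lambda$ is compact. This is automatic when $O=M$. Integration over the leaves and then against $\nu$ defines a closed current on $M$, the Ruelle--Sullivan cycle~\cite{RS}. We regard it as a differential form with measure coefficients and denote it by $\nu$ as well.

A smooth closed form $\omega$ of degree $n-p$ on $M$ that is decomposable at every point defines a $p$-dimensional measured foliation of the open set $\{\omega\neq0\}$. We call it a \emph{singular measured foliation}, and identify it with $\omega$. For $p=1$ these are the forms $i_X\mu$, where $\mu$ is a volume form and $X$ is divergence-free.

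If $\omega_1=d\alpha_1$ and $\omega_2$ are smooth exact forms of degrees $n-p$ and $n-q$, their \emph{linking number} is
$$
\lk(\omega_1,\omega_2)=\int_M\alpha_1\ww\omega_2\ .
$$
It does not depend on $\alpha_1$, and it is preserved by orientation-preserving diffeomorphisms. For $n=4k-1$ and $p=q=2k-1$ it is symmetric, and $H(\omega)=\lk(\omega,\omega)$ is the \emph{Hopf invariant}. Stokes's theorem gives, for every $p$-form $\delta$,
\begin{equation}\label{e:var}
\lk(\omega_1,\omega_2+d\delta)-\lk(\omega_1,\omega_2)=(-1)^{q+1}\int_M\omega_1\ww\delta\ .
\end{equation}
Choosing a Riemannian metric and taking $\alpha_1$ coexact, one obtains Arnold's inequality
\begin{equation}\label{e:energy}
|\lk(\omega_1,\omega_2)|\leq C\,\|\omega_1\|_{L^2}\|\omega_2\|_{L^2}\ .
\end{equation}

Now let $(\FF,\nu)$ be non-singular of codimension two, with null-homologous Ruelle--Sullivan cycle. If $G$ is the Green's operator, then $\alpha=d^*G\nu$ is a primitive of $\nu$. Its coefficients are integrable, because the kernel of $d^*G$ has a pole of order $n-1$. For a vector field $X$ such that $i_X\mu$ is exact we put
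\begin{equation}\label{e:KV}
\lk(X,\FF,\nu)=\int_M\alpha(X)\,\mu\ .
\end{equation}
By Stokes's theorem this is the Hopf-type integral of~\cite{KV}.

\begin{defn}\label{d:equiv}
A \emph{topological equivalence} between measured foliations $(\FF,\nu)$ and $(\FF',\nu')$ is an orientation-preserving homeomorphism $h\colon M\to M'$ with $h(\Lambda)=\Lambda'$ that has the following local form. Every point of $\Lambda$ lies in a foliation chart which $h$ maps into a chart for $\FF'$, in such a way that each plaque in $\Lambda$ is mapped into a plaque, preserving orientations, and the induced map of transversals is injective and measure-preserving. An equivalence between two pairs of measured foliations is one homeomorphism that is an equivalence for both members.
\end{defn}

Nothing is required of leaves outside the support of the measure, which do not enter the linking number.

\section{Vector fields and measured foliations of codimension two}\label{s:fields}

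In this section $X$ is a smooth vector field such that $i_X\mu$ is exact, and $\phi_t$ is its flow. For locally integrable functions $u$ and $v$ we write $Xu=v$ if $(u\circ\phi_t-u)/t$ tends to $v$ in $L^1_{loc}$. This agrees with the usual derivative on $W^{1,1}_{loc}$, and it is respected by volume-preserving conjugacies. If $u$ is defined on all of $M$, then $\int_M(Xu)\mu=0$.

\begin{thm}\label{t:inv}
Let $(\FF,\nu)$ be a non-singular measured foliation of codimension two on $M$ with null-homologous Ruelle--Sullivan cycle, and let $M',\mu',X',\FF',\nu'$ be a second set of such data. Suppose that a topological equivalence $h$ from $(\FF,\nu)$ to $(\FF',\nu')$ takes $\mu$ to $\mu'$ and conjugates the flows of $X$ and $X'$. Then
$$
\lk(X,\FF,\nu)=\lk(X',\FF',\nu')\ .
$$
\end{thm}

\begin{proof}
Let $\alpha$ and $\alpha'$ be integrable primitives of $\nu$ and $\nu'$. We have to show that the integrable function
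$$
\xi=\alpha'(X')\circ h-\alpha(X)
$$
has integral zero. We first write it locally as a limit of derivatives along $X$, and then patch.

Cover $M$ by finitely many open balls $U_i$. Each is either disjoint from $\Lambda$, or is a product box relatively compact in a product box $\hat U_i$ on which $h$ has the form described in Definition~\ref{d:equiv}. In the second case let $z_i$ and $z_i'$ be positively oriented transverse coordinates with values in $\C$, and let $\psi_i$ be the induced map of transversals. Let $T_i\subset\C$ be the compact set of those $w$ for which the plaque $P_w=z_i^{-1}(w)$ lies in $\Lambda$ and meets $\overline{U_i}$. In the first case put $T_i=\emptyset$.

For $w\in T_i$ consider the $\R/\Z$-valued functions
$$
a_{i,w}=\frac1{2\pi}\arg(z_i-w)\ ,\qquad a'_{i,w}=\frac1{2\pi}\arg\big(z_i'-\psi_i(w)\big)\ .
$$
The plaque $\{z_i'=\psi_i(w)\}$ meets $h(\hat U_i)$ exactly in $h(P_w)$, and $h$ preserves coorientations. Hence $a'_{i,w}\circ h$ and $a_{i,w}$ are both defined on $\hat U_i\setminus P_w$ and have degree one on a meridian of $P_w$. Their difference therefore lifts to a continuous function
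$$
f_{i,w}\colon \hat U_i\setminus P_w\longrightarrow\R\ .
$$
For $w$ near a given $w_0$, the lifts can be made jointly continuous in $x$ and $w$ by normalising them at a point off $P_{w_0}$. We cover $T_i$ by finitely many compact neighbourhoods on which this has been done, and use one of these choices on each piece of a subordinate Borel partition. Then
\begin{equation}\label{e:bounded}
f_{i,w}(x)\ \text{is bounded on compact subsets of }\{(x,w)\mid x\notin P_w\}\ .
\end{equation}
We have no control over $f_{i,w}(x)$ as $x$ approaches $P_w$.

The forms $da_{i,w}$ have poles of order one in codimension two, so they are integrable, uniformly in $w$. Thus $\beta_i=\int_{T_i}da_{i,w}\,d\nu(w)$ is an integrable primitive of $\nu$ on $U_i$. In the same way $\beta_i'=\int_{T_i}da'_{i,w}\,d\nu(w)$ is a primitive of $\nu'$ on $h(U_i)$. Both open sets are simply connected, so
$$
\alpha=\beta_i+d\ell_i\ ,\qquad \alpha'=\beta_i'+d\ell_i'
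$$
with $\ell_i,\ell_i'\in W^{1,1}_{loc}$. Let $[s]_R=\max(-R,\min(s,R))$, and define on $U_i$
$$
u_i^R=\ell_i'\circ h-\ell_i+\int_{T_i}[f_{i,w}]_R\,d\nu(w)\ .
$$
For fixed $w$, almost every orbit of $X$ misses $P_w$. Along such an orbit $f_{i,w}$ is smooth, because $h$ conjugates the flows. Its derivative is
$$
\xi_{i,w}=da'_{i,w}(X')\circ h-da_{i,w}(X)\ ,
$$
which is integrable on $U_i\times T_i$ because $h$ preserves volume. The derivative of $[f_{i,w}]_R$ is $\xi_{i,w}$ where $|f_{i,w}|<R$, and is zero almost everywhere else. By dominated convergence,
\begin{equation}\label{e:local}
Xu_i^R\longrightarrow \xi\quad\text{in }L^1_{loc}(U_i)\quad\text{as }R\to\infty\ .
\end{equation}

The functions $u_i^R$ themselves need not converge. We claim, however, that there are locally constant functions $c_{ij}$ with
\begin{equation}\label{e:overlap}
u_i^R-u_j^R\longrightarrow c_{ij}\quad\text{in }L^1_{loc}(U_i\cap U_j)\ .
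\end{equation}
Around a point of $U_i\cap U_j$ choose small balls $V_0\Subset V\Subset U_i\cap U_j$. If the point is not in $\Lambda$, take $V$ disjoint from $\Lambda$. Otherwise take $V$ to be a product box so small that $z_j$ is a function of $z_i$ on $V$, that $z'_j$ is a function of $z_i'$ on $h(V)$, and that both transition functions are $C^1$-close to affine maps on convex discs containing the relevant values. Let $T$ be the union of $T_i$ and $T_j$ in which the plaques meeting $V$ are identified with each other. It carries the finite measure $\nu$. In the following formulas we omit a term with index $i$ if $w\notin T_i$, and likewise for $j$.

For $w\in T$, the functions $a_{i,w}-a_{j,w}$ and $a'_{i,w}-a'_{j,w}$ have real lifts $k_w$ and $k_w'$ that are bounded on $V_0$ and on $h(V_0)$, uniformly in $w$. If the plaque meets $V$, this holds even on $V$ and $h(V)$, because a map close to an orientation-preserving affine map turns all chords through a bounded angle. If the plaque misses $V$, it follows from~\eqref{e:bounded} and the distance of the plaque from $V_0$. Now
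$$
f_{i,w}-f_{j,w}=k'_w\circ h-k_w+n_w
$$
with integers $n_w$, since $V\setminus P_w$ is connected. These integers are bounded. To see this, evaluate at one of two fixed points of $V_0$ that is at a definite distance from $P_w$, and use~\eqref{e:bounded}. Truncation is $1$-Lipschitz, so dominated convergence shows that on $V_0$
$$
u_i^R-u_j^R\longrightarrow(\ell'_i-\ell'_j+K')\circ h-(\ell_i-\ell_j+K)+\int_Tn_w\,d\nu(w)\ ,
$$
where $K=\int_Tk_w\,d\nu(w)$ and $K'=\int_Tk'_w\,d\nu(w)$. The functions $k_w$ are bounded and are smooth outside a submanifold of codimension two. Their distributional derivatives are therefore the pointwise ones, and
$$
dK=\beta_i-\beta_j=d(\ell_j-\ell_i)\ .
$$
The same holds for $K'$. So the limit is constant, which proves~\eqref{e:overlap}.

The $c_{ij}$ form a cocycle. Let $\rho_i$ be a smooth partition of unity subordinate to the $U_i$, and put $c_i=\sum_j\rho_jc_{ij}$. Then $c_i-c_j=c_{ij}$, so the forms $dc_i$ fit together to a closed form $\zeta$ on $M$. For $u^R=\sum_i\rho_i(u_i^R-c_i)$ we find, using $\sum_iX\rho_i=0$,
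$$
Xu^R=\sum_i\rho_i\,Xu_i^R-\zeta(X)+\sum_{i,j}\rho_j\,(X\rho_i)\,(u_i^R-u_j^R-c_{ij})\ .
$$
By~\eqref{e:local} and~\eqref{e:overlap} this tends to $\xi-\zeta(X)$ in $L^1(M)$. Each $Xu^R$ has integral zero. Hence $\int_M\xi\,\mu=\int_M\zeta\ww i_X\mu$, and this vanishes because $i_X\mu$ is exact.
\end{proof}

\begin{rem}
The measure may be carried by a single closed leaf, so the theorem includes the linking numbers of vector fields with submanifolds considered in~\cite{KV}. If $n=3$ and $X$ has no zeroes, one can take for $\FF$ the orbit foliation of $X$ with the measure $i_X\mu$. This recovers the topological invariance of helicity proved in~\cite{ES}.
\end{rem}

For the homeomorphisms of the next section, which are smooth outside a finite set, no assumption about singularities is needed when $p=1$.

\begin{prop}\label{p:sharp}
Assume $b_1(M)=0$. Let $\omega_1,\omega_1'$ be smooth exact $(n-1)$-forms and $\omega_2,\omega_2'$ smooth exact $2$-forms on $M$. Let $h$ be an orientation-preserving homeomorphism of $M$ that is a diffeomorphism outside a finite set $S$ and satisfies $h^*\omega_i'=\omega_i$ there. Then $\lk(\omega_1,\omega_2)=\lk(\omega'_1,\omega'_2)$.
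\end{prop}

\begin{proof}
Choose smooth primitives $\alpha_2$ and $\alpha_2'$. As $n\geq3$, the closed form $h^*\alpha_2'-\alpha_2$ on $M\setminus S$ is the differential of a function $f$. The form
$$
df\ww\omega_1=h^*(\alpha'_2\ww\omega_1')-\alpha_2\ww\omega_1
$$
is integrable, and up to sign its integral is the difference of the two linking numbers. Let $\chi_R$ be a bounded smooth function with $0\leq\chi_R'\leq1$ that is the identity on $[-R,R]$. Then $\int d(\chi_R\circ f)\ww\omega_1=0$ by Stokes's theorem, because the boundary terms on spheres of radius $\varepsilon$ around $S$ are $O(\varepsilon^{n-1})$. Now let $R\to\infty$.
\end{proof}

\section{Singular measured foliations on spheres}\label{s:spheres}

The proofs above truncate a function. When both foliations have dimension at least two the function is replaced by a form of positive degree, and the conclusion fails.

\begin{thm}\label{t:sphere}
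Let $p,q\geq2$ and $n=p+q+1$. There are singular measured foliations $\omega_1$ and $\omega_2$ of dimensions $p$ and $q$ on $S^n$ with the following property. For every $c\in\R$ there is a homeomorphism $h$ of $S^n$ such that
\begin{enumerate}
\item $h$ preserves the orientation and the round volume, and is a diffeomorphism on the complement of one fixed point,
\item $h_*\omega_1$ and $h_*\omega_2$ extend to smooth forms on $S^n$, and $h$ is a topological equivalence from $(\omega_1,\omega_2)$ to $(h_*\omega_1,h_*\omega_2)$,
\item $\lk(h_*\omega_1,h_*\omega_2)=c$.
\end{enumerate}
\end{thm}

The foliations will be traced out by moving two forms on the equator $\Sigma=S^{n-1}$. We begin by defining these forms and two kinds of motions.

Let $m=p+q-2$, so that $\Sigma$ has dimension $m+2$. Write $\R^m=\R^{p-1}\times\R^{q-1}$ with coordinates $(u,v)$, and put $u_0=(3,0,\ldots,0)$. Consider the spheres
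$$
S_1=\{|u|=1,\ v=0\}\ ,\qquad S_2=\{u=u_0,\ |v|=1\}
$$
of dimensions $p-2$ and $q-2$, oriented as boundaries of discs. Let $\tau_i$ be a Thom form of $S_i$ supported within distance $1/4$ of $S_i$, obtained by pulling back a form of top degree from the normal disc. The forms $\tau_1$ and $\tau_2$ are closed and decomposable, of degrees $q$ and $p$. They are supported in the closed balls $B_1$ and $B_2$ of radius $4/3$ around $(0,0)$ and $(u_0,0)$. Let $B$ be the ball of radius $10$ around the origin.

The automorphism
$$
A=\begin{pmatrix}5&2\\2&1\end{pmatrix}
$$
of the torus $T^2$ has eigenvalues $\lambda^{\pm1}$, where $\lambda=3+2\sqrt2$. Choose constant $1$-forms $\theta_1$ and $\theta_2$ on $T^2$ with
$$
A_*\theta_1=\lambda^{-1}\theta_1\ ,\qquad A_*\theta_2=\lambda\theta_2\ ,\qquad\int_{T^2}\theta_1\ww\theta_2=1\ .
$$
All isotopies below start at the identity and are stationary near both ends of the parameter interval $[0,1]$. The following lemma is proved in the appendix.

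\begin{lem}\label{l:twist}
There are an embedding $T^2\times B\subset\Sigma$, under which the round volume form is a constant multiple of the product volume form, and a volume-preserving isotopy $g_s$ of $\Sigma$, such that $g=g_1$ equals $A\times\Id$ on $T^2\times B_1$ and $A^{-1}\times\Id$ on $T^2\times B_2$.
\end{lem}

We extend the forms $\sigma_i=\theta_i\ww\tau_i$ by zero to $\Sigma$. They are closed and decomposable, of degrees $n-p$ and $n-q$, and their supports are disjoint. The point of the lemma is that one diffeomorphism contracts both of them:
\begin{equation}\label{e:contract}
g_*\sigma_1=\lambda^{-1}\sigma_1\ ,\qquad g_*\sigma_2=\lambda^{-1}\sigma_2\ .
\end{equation}
The second kind of motion carries $S_2$ around $S_1$.

\begin{lem}\label{l:loop}
For every integer $j$ there is a volume-preserving isotopy $\rho^j_s$ of $\R^m$, supported in the interior of $B$, with the following properties.
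\begin{enumerate}
\item All $\rho^j_s$ are the identity near $\supp\tau_1$, and $\rho_1^j$ is the identity near $\supp\tau_2$.
\item If $R_j(y,s)=(\rho_s^j(y),s)$, then $(R_j)_*\tau_2-\tau_2=d\varepsilon_j$ for a form $\varepsilon_j$ with compact support in the interior of $B\times[0,1]$, and
$$
\int\tau_1\ww\varepsilon_j=\pm j\ ,
$$
with a sign independent of $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a unit vector $e\in\R^{q-1}$. Translate $S_2$ so that its centre runs around the rectangle with vertices
$$
(u_0,0)\ ,\quad(0,0)\ ,\quad(0,2e)\ ,\quad(u_0,2e)\ .
$$
On the first and third sides all points of the moving sphere have $|v|\geq1$. On the second they have $u=0$, and on the fourth $|u|=3$. So the sphere stays at distance at least $1$ from $S_1$. The cycle that it sweeps out meets the disc $\{|u|\leq1,\ v=0\}$ exactly once and transversely, when the centre is at $(0,e)$. This cycle therefore has linking number $\pm1$ with $S_1$.

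Run through this motion $j$ times, backwards if $j<0$. At each time the velocity field is constant, so its contraction with the volume form is exact. Multiply a primitive by a function that is $1$ within distance $1/3$ of the moving sphere and $0$ at distance at least $1/2$. The resulting divergence-free vector fields generate an isotopy $\rho^j_s$ with property (1).

The form $(R_j)_*\tau_2-\tau_2$ is closed, has compact support in an open ball of dimension $m+1$, and has degree $p<m+1$. Hence it has a compactly supported primitive $\varepsilon_j$. If $\kappa$ is a primitive of $\tau_1$ on $\R^m$, then
$$
\int\tau_1\ww\varepsilon_j=\pm\int\kappa\ww\big((R_j)_*\tau_2-\tau_2\big)=\pm\int\kappa\ww(R_j)_*\tau_2\ .
$$
The last integral is the linking number of $S_1$ with the cycle swept out by $S_2$, which is $\pm j$.
\end{proof}

We take $\rho^0_s=\Id$ and $\varepsilon_0=0$, and extend the isotopies $\Id\times\rho_s^j$ of $T^2\times B$ by the identity to $\Sigma$.

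\begin{proof}[Proof of Theorem~\ref{t:sphere}]
Identify the complement of the poles in $S^n$ with $\Sigma\times\R$, where the second coordinate $t$ is the tangent of the latitude. Let $\gamma=(\gamma_t)_{t\in\R}$ be any smooth path of diffeomorphisms of $\Sigma$ preserving the volume form. Then
$$
\Phi_\gamma(x,t)=(\gamma_t(x),t)
$$
preserves the round volume form. Since it preserves the distance from the poles, it extends to a homeomorphism of $S^n$. We pull back the $\sigma_i$ to $\Sigma\times\R$ and shall push them forward by suitable maps $\Phi_\gamma$.

Let $J=(j_0,j_1,\ldots)$ be a bounded sequence of integers. We define a path $\gamma^J$ for $t\geq0$, starting from $\gamma^J_0=\Id$. On the interval $[k,k+\frac12]$ we compose $\gamma^J_k$ on the left with the isotopy $\Id\times\rho_s^{j_k}$. On $[k+\frac12,k+1]$ we compose $\gamma^J_{k+1/2}$ on the left with the isotopy $g_s$. For $t\leq0$ we put $\gamma_t^J=\gamma^0_{-t}$, where $0$ is the zero sequence. Define
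$$
\omega_i^J=(\Phi_{\gamma^J})_*\sigma_i\ .
$$

The diffeomorphisms $\Id\times\rho_1^j$ preserve both $\sigma_i$. By~\eqref{e:contract} we therefore have $(\gamma^J_k)_*\sigma_i=\lambda^{-k}\sigma_i$ for $k\geq0$. Thus on $\Sigma\times[k,k+1]$ the form $\omega_i^J$ is $\lambda^{-k}$ times a translate of a form depending only on $j_k$. Only finitely many $j_k$ occur, so $\omega_i^J$ and all its derivatives in the product metric are $O(\lambda^{-|t|})$; the same argument applies to $t\leq 0$. The distance from the nearer pole is comparable to $1/|t|$, so passing to smooth coordinates at the poles changes each of these estimates only by a power of $|t|$. Hence $\omega_i^J$ extends to a smooth form on $S^n$, vanishing to infinite order at the poles. It is closed and decomposable, and it is exact because we are on a sphere.

Put $\omega_i=\omega_i^0$. The homeomorphism
$$
h_J=\Phi_{\gamma^J}\circ\Phi_{\gamma^0}^{-1}
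$$
is the identity on the southern hemisphere, is a diffeomorphism outside the north pole, and takes $\omega_i$ to $\omega_i^J$. So it has properties (1) and (2).

It remains to compute the linking numbers. We have $\omega_1^J=\omega_1$, and $\omega^J_2$ differs from $\omega_2$ only on the sets $T^2\times B\times[k,k+\frac12]$ with $k\geq0$. On such a set, with the interval reparametrised by $[0,1]$,
$$
\omega_1=\lambda^{-k}\,\theta_1\ww\tau_1\ ,\quad\omega_2=\lambda^{-k}\,\theta_2\ww\tau_2\ ,\quad
\omega_2^J-\omega_2=\lambda^{-k}\,\theta_2\ww d\varepsilon_{j_k}\ .
$$
Hence $\omega^J_2=\omega_2+d\delta$, where $\delta$ equals $-\lambda^{-k}\theta_2\ww\varepsilon_{j_k}$ on the $k$th of these sets and vanishes elsewhere. The form $\delta$ is smooth on $S^n$, by the same estimate as before. Now~\eqref{e:var} and Lemma~\ref{l:loop} give
\begin{equation}\label{e:sum}
\lk(\omega_1^J,\omega_2^J)=\lk(\omega_1,\omega_2)\pm\sum_{k=0}^\infty j_k\,\lambda^{-2k}\ .
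\end{equation}
Every real number has an expansion in base $\lambda^2$, with an arbitrary integer $j_0$ and digits $0\leq j_k<\lambda^2$ for $k\geq1$. So the right hand side takes every real value.
\end{proof}

\begin{rem}
The supports of the forms miss an open subset of the southern hemisphere, on which $h_J$ is the identity. So the whole construction takes place in a ball, and can be placed in any oriented $n$-manifold. Together with Proposition~\ref{p:sharp}, Theorem~\ref{t:sphere} shows that on $S^n$ the linking number of singular measured foliations is invariant under homeomorphisms that are diffeomorphisms outside a finite set if and only if $\min(p,q)=1$.
\end{rem}

We close this section with two consequences. The first concerns the direct analogue of the helicity of a single vector field.

\begin{cor}\label{c:hopf}
For every $k\geq2$ there is a singular measured foliation $\omega$ of dimension $2k-1$ on $S^{4k-1}$ such that every real number is the Hopf invariant of a singular measured foliation topologically equivalent to $\omega$. The equivalences can be taken to preserve volume and to be smooth outside one point.
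\end{cor}

\begin{proof}
Take $p=q=2k-1$. The supports of $\omega_1^J$ and $\omega_2^J$ meet only at the poles, so $\omega^J=\omega_1+\omega_2^J$ is decomposable, and $h_J$ takes $\omega=\omega^0$ to $\omega^J$. We have
$$
H(\omega^J)=H(\omega_1)+H(\omega_2^J)+2\,\lk(\omega_1,\omega_2^J)\ .
$$
By~\eqref{e:var}, the difference $H(\omega_2^J)-H(\omega_2)$ is the integral of $(\omega_2+\omega_2^J)\ww\delta$. This form vanishes, because on the support of $\delta$ both factors are divisible by $\theta_2$. The claim now follows from~\eqref{e:sum}.
\end{proof}

By~\eqref{e:energy}, a pair with non-zero linking number cannot be brought to arbitrarily small energy by diffeomorphisms. Two singular points of the deformation are enough to remove this obstruction.

\begin{cor}\label{c:energy}
For $p,q\geq2$ there is a pair of singular measured foliations on $S^{p+q+1}$ with linking number one whose images under a sequence of volume-preserving homeomorphisms, smooth outside the poles, are smooth forms that converge to zero in the $C^\infty$-topology.
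\end{cor}

\begin{proof}
Choose $J$ such that $\lk(\omega^J_1,\omega^J_2)=1$. By~\eqref{e:contract}, the homeomorphism $\Phi_{\gamma^J}\circ(g^k\times\Id)\circ\Phi_{\gamma^J}^{-1}$ takes $\omega_i^J$ to $\lambda^{-k}\omega^J_i$.
\end{proof}

\section{Non-singular measured foliations}\label{s:nonsing}

In the last section the two tori were twisted in opposite directions, and had to be collapsed to a point to make $h$ continuous. On $T^3$ a single automorphism can contract two independent $1$-forms. The torus then need not be collapsed, and the ends of the leaves can spiral towards a submanifold along which the foliations are regular. This gives examples in the class of measured foliations to which Theorem~\ref{t:inv} applies.

\begin{thm}\label{t:nonsing}
Let $p,q\geq3$. There is a closed oriented manifold of dimension $p+q+1$ carrying two topologically equivalent pairs of non-singular measured foliations of dimensions $p$ and $q$, whose Ruelle--Sullivan cycles are smooth exact forms, and whose linking numbers are different.
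\end{thm}

\begin{proof}
It suffices to treat $p=q=3$. Indeed, let $K_1$ and $K_2$ be closed connected oriented manifolds of dimensions $p-3$ and $q-3$, with volume forms $\mu_1$ and $\mu_2$ of integral one. A pair $(\omega_1,\omega_2)$ on $M^7$ gives the pair $(\omega_1\ww\mu_2,\,\omega_2\ww\mu_1)$ on $M\times K_1\times K_2$. This operation preserves topological equivalence, and multiplies linking numbers by a fixed sign.

The polynomial $x^3-6x^2+5x-1$ is negative at $0$ and $1$ and positive at $1/2$, so it has two roots $\lambda_1,\lambda_2\in(0,1)$. Hence there are $L\in SL_3(\Z)$ and independent constant $1$-forms $\eta_1,\eta_2$ on $T^3$ with $L_*\eta_i=\lambda_i\eta_i$. For one of the coordinate functions $a\colon T^3\to\R/\Z$ we have
\begin{equation}\label{e:period}
\int_{T^3}\eta_1\ww\eta_2\ww da\neq0\ .
\end{equation}
Let $N$ be the quotient of $T^3\times\R$ by the map $D(x,t)=(Lx,t-1)$. We put $M=N\times S^3$, and write $N_\pm$ for the products of $N$ with the two poles.

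On the complement of the poles in $S^3$ choose coordinates $(e,s)\in S^2\times\R$ such that $s=\pm r^{-2}$ near the poles, where $r$ is the distance from the pole. Near the poles $\partial_s=\mp\frac12r^3\partial_r$, so this vector field extends smoothly to $S^3$. Let $F$ be a smooth function with $F(s)=|s|$ for $|s|\geq1$ and $0\leq F(s)\leq1$ otherwise. Then
$$
W=\partial_s+F'(s)\,\partial_t
$$
is a smooth vector field on $\R\times S^3$ without zeroes. The distributions $\ker\eta_i\oplus\R W$, where $\ker\eta_i$ is taken in the tangent bundle of $T^3$, are integrable and $D$-invariant. They define orientable three-dimensional foliations $\FF_1$ and $\FF_2$ on all of $M$.

Next we construct invariant measures. The map
$$
y(t,e,s)=(t-F(s),e)\in\R\times S^2
$$
is constant along $W$. Let $\kappa$ be a form on $\R\times S^2$ that is supported in $[0,\infty)\times S^2$ and has bounded derivatives of all orders. Consider
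$$
[\kappa]_i=\sum_{k\in\Z}D^k_*(\eta_i\ww y^*\kappa)\ .
$$
The $k$th term is $\lambda_i^k\eta_i$ times the pullback of $\kappa$ by $(t+k-F(s),e)$. For $0\leq t\leq1$, only terms with $k\geq F(s)-1$ are non-zero. So the sum converges, and on this fundamental domain it is $O(\lambda_i^{|s|})$ together with all its derivatives in the coordinates $(x,t,e,s)$. It is $D$-invariant, and since $|s|=r^{-2}$ it extends by zero to a smooth form on $M$. Moreover $d[\kappa]_i=-[d\kappa]_i$.

Choose an open ball $Q\Subset(0,1)\times S^2$ and identify it with $\R^3$. Let $\tau_1$ and $\tau_2$ now be non-negative $3$-forms of integral one, supported in the balls of radius $1/4$ around $0$ and around a unit vector $b$. Put
$$
\omega_i=[\tau_i]_i\ .
$$
This form is closed and is annihilated by the vectors tangent to $\FF_i$. For a suitable orientation of $\FF_i$ it is therefore an invariant transverse measure. The form $\tau_i$ has a primitive on $\R\times S^2$ that vanishes on $(-\infty,0]\times S^2$ and is a constant multiple of the area form of $S^2$ on $[1,\infty)\times S^2$. Hence $\omega_i$ is exact.

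We now define the homeomorphism. The subset of $T^3\times\R\times S^3$ given by $y\in Q$, $s>0$ and $t>2$ projects injectively to $M$, because $D$ shifts the first component of $y$ by one. On this set $s>1$, so $(x,t,y)$ are coordinates. Thus we have an embedded tube
$$
E=T^3\times(2,\infty)\times\R^3\subset M\ ,
$$
which spirals towards $N_+$ as $t\to\infty$. On $E$ we have $\omega_i=\eta_i\ww\tau_i$.

Choose a smooth map $v$ of degree one from $\R/\Z\times[2,3]$ to the unit sphere of $\R^3$ that equals $b$ near the boundary. For each $a$, cut off the constant vector fields $\partial_tv(a,t)$ so that they are unchanged within distance $1/3$ of $v(a,t)$ and vanish at distance at least $1/2$. Integrating from $t=2$ gives diffeomorphisms $\rho_{a,t}$ of $\R^3$, with supports in a fixed compact set. They are the identity near $\supp\tau_1$, and they are the translation by $v(a,t)-b$ near $\supp\tau_2$. Put $\rho_{a,t}=\rho_{a,3}$ for $t\geq3$. Define
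$$
h(x,t,y)=\big(x,t,\rho_{a(x),t}(y)\big)\quad\text{on }E\ ,
$$
and let $h$ be the identity outside $E$. This is a diffeomorphism of $M\setminus N_+$. It preserves the projection to $N$, and for large $t$ it moves the $S^3$-coordinate only within distance $O(t^{-1/2})$ of the north pole. The same is true of its inverse. Hence $h$ is a homeomorphism of $M$.

The map $h$ is the identity on $\supp\omega_1$. On $\supp\omega_2$ it is the identity outside the compact part of the tube where $2\leq t\leq3$. So $\omega_2'=h_*\omega_2$ is a smooth form on $M$. It is an invariant measure for the foliation that is given by $h_*\FF_2$ near that part of its support, and by $\FF_2$ near the rest. These two prescriptions agree where they meet, since $h$ is the identity near the support for $t$ close to $2$ and $3$. Thus $\omega_2'$ is non-singular, and $h$ is a topological equivalence from $(\omega_1,\omega_2)$ to $(\omega_1,\omega_2')$.

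Finally we compare the linking numbers. On $E$ we have $\omega_2'-\omega_2=\eta_2\ww(h_*\tau_2-\tau_2)$. The second factor is pulled back from a closed $3$-form with compact support on $Y=\R/\Z\times(2,3)\times\R^3$. Since $H^3_c(Y;\R)=0$, this form is $d\varepsilon$ with $\varepsilon$ compactly supported. So $\omega_2'$ is exact, and~\eqref{e:var} gives
$$
\lk(\omega_1,\omega_2')-\lk(\omega_1,\omega_2)=\pm\int_{T^3}\eta_1\ww\eta_2\ww da\ \cdot\int_Y\tau_1\ww\varepsilon\ .
$$
Let $\kappa$ be a primitive of $\tau_1$ on $\R^3$. Outside the ball of radius $1/4$ it is closed, with period one on the unit sphere. Therefore
$$
\int_Y\tau_1\ww\varepsilon=\pm\int_Y\kappa\ww h_*\tau_2=\pm\deg v=\pm1\ .
$$
By~\eqref{e:period} the two linking numbers are different.
\end{proof}

\begin{rem}
Three questions remain open. We do not know whether the linking number of non-singular measured foliations is a topological invariant when $\min(p,q)=2$. We do not know whether there are examples as in Theorem~\ref{t:nonsing} in which the foliations are defined everywhere and $h$ also matches the leaves outside the supports of the measures. Finally, for $n\geq4$, Theorem~\ref{t:inv} and Proposition~\ref{p:sharp} do not cover singular foliations of codimension two under arbitrary homeomorphisms. Such foliations occur in the application to Godbillon-Vey invariants in~\cite{KV}.
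\end{rem}

\section*{Appendix:\\ Toral automorphisms induced by isotopies of spheres}

Here we prove Lemma~\ref{l:twist}. That the squares of the two standard Dehn twists of an unknotted torus extend over $S^4$ is known from the work of Montesinos~\cite{Mon}. We give a direct argument, because we need to control a product neighbourhood of the torus, the support of the isotopy, and the volume.

\begin{proof}[Proof of Lemma~\ref{l:twist}]
A tubular neighbourhood of a great three-sphere in $\Sigma=S^{m+2}$ is diffeomorphic to $S^3\times\R^{m-1}$. Regard $S^3$ as the unit sphere in $\C^2$. The arguments of $z_1$ and $z_2$ identify the subset $\{z_1z_2\neq0\}$ with the product of $T^2$ and an open interval $I$. Choose a diffeomorphism $I\times\R^{m-1}\cong\R^m$ under which the first coordinate of $\R^{m-1}$ becomes $u_1-3/2$. This gives an embedding $T^2\times\R^m\subset\Sigma$. The sets $T^2\times B_1$ and $T^2\times B_2$ lie in $S^3\times H_1$ and $S^3\times H_2$, where $H_1$ and $H_2$ are disjoint open half-spaces in $\R^{m-1}$.

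The open subset $\{z_1\neq0\}\times H_i$ is diffeomorphic to $S^1\times\R^2\times\R^{m-1}$, in such a way that the first coordinate is $\varphi=\arg z_1$ and rotating $z_2$ corresponds to rotating $\R^2$. Consider the map that rotates $\R^2$ through the angle $2\varphi$. It is given by a loop in $SO(m+1)$, and this loop is null-homotopic because $m+1\geq3$. So the map is isotopic to the identity. By cutting off the generating vector field we get an isotopy with compact support in $S^3\times H_i$, whose end is the first of the matrices
$$
\begin{pmatrix}1&0\\2&1\end{pmatrix}\ ,\qquad\begin{pmatrix}1&2\\0&1\end{pmatrix}
$$
times the identity on a neighbourhood of $T^2\times B_i$. Interchanging $z_1$ and $z_2$ gives the second matrix. The matrix $A$ is a product of these two. Composing isotopies supported in the disjoint sets $S^3\times H_1$ and $S^3\times H_2$, we obtain a diffeomorphism $\tilde g$ of $\Sigma$, isotopic to the identity, that is $A\times\Id$ near $T^2\times B_1$ and $A^{-1}\times\Id$ near $T^2\times B_2$.

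To make everything volume-preserving we use Moser's theorem~\cite{Mo}: two volume forms on a connected oriented manifold that agree outside a compact set, and whose difference has integral zero, are related by a compactly supported isotopy. On a closed manifold the isotopy can be chosen to depend smoothly on the forms, and to be constant when they are equal.

Choose a volume form $\mu_\Sigma$ on $\Sigma$ that is a constant multiple of the product form on $T^2\times B$ and has the same total volume as the round one. Put $K=T^2\times(B_1\cup B_2)$. The map $\tilde g$ preserves $K$, and it preserves $\mu_\Sigma$ near $K$. The complement of $K$ is connected, since $m\geq2$. Applying Moser's theorem there, we can isotope $\tilde g$ relative to $K$ to a diffeomorphism $g$ that preserves $\mu_\Sigma$. The version with parameters then turns an isotopy from the identity to $g$ into a $\mu_\Sigma$-preserving isotopy with the same ends. Finally, we transport the embedding and the isotopy by a diffeomorphism of $\Sigma$ that takes $\mu_\Sigma$ to the round volume form.
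\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V.~I.~Arnold, \emph{The asymptotic Hopf invariant and its applications}, Selecta Math. Soviet. \textbf{5} (1986), 327--345.

\bibitem{AK} V.~I.~Arnold and B.~A.~Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, 1998.

\bibitem{BG} R.~Budney and D.~Gabai, \emph{Knotted $3$-balls in $S^4$}, arXiv:1912.09029.

\bibitem{ES} O.~Edtmair and S.~Seyfaddini, \emph{A universal extension of helicity to topological flows}, arXiv:2508.10609.

\bibitem{GG} J.-M.~Gambaudo and \'E.~Ghys, \emph{Enlacements asymptotiques}, Topology \textbf{36} (1997), 1355--1379.

\bibitem{Kh} B.~A.~Khesin, \emph{Geometry of higher helicities}, Moscow Math. J. \textbf{3} (2003), 989--1011.

\bibitem{KV} D.~Kotschick and T.~Vogel, \emph{Linking numbers of measured foliations}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 541--558.

\bibitem{Mon} J.~M.~Montesinos, \emph{On twins in the four-sphere I}, Quart. J. Math. Oxford \textbf{34} (1983), 171--199.

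\bibitem{Mo} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{MS} S.~M\"uller and P.~Spaeth, \emph{Helicity of vector fields preserving a regular contact form and topologically conjugate smooth dynamical systems}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1550--1583.

\bibitem{R} T.~Rivi\`ere, \emph{High-dimensional helicities and rigidity of linked foliations}, Asian J. Math. \textbf{6} (2002), 505--533.

\bibitem{RS} D.~Ruelle and D.~Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology \textbf{14} (1975), 319--327.

\bibitem{V} T.~Vogel, \emph{On the asymptotic linking number}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2289--2297.

\end{thebibliography}

\end{document}
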